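\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\begin{center}
{\large\bf Chern--Simons term at finite density beyond one loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the two-loop Chern--Simons coefficient at finite density in any odd dimension. For $\mu^2>m^2$, where the one-loop coefficient vanishes, it is nonzero and depends on the dimension. When the interaction has finite range, we also find the height of the step at $\mu^2=m^2$ to all orders in the coupling.
\end{abstract}

The question at issue is whether the result of Sissakian, Shevchenko and Solganik \cite{sss},
\begin{equation}
S^{\rm C.S}_{eff}=\kappa\,\pi W[A],\qquad \kappa=\frac{m}{|m|}\,\theta(m^2-\mu^2),
\label{old}
\end{equation}
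survives when the fermions interact. Here $W[A]$ is the Chern--Simons (CS) term in $d=2n+1$ dimensions. Formula (\ref{old}) comes from a single fermion loop in an external field. We show that once the gauge field fluctuates, $\kappa$ neither vanishes above threshold nor stays independent of $d$.

The one-loop coefficient is known at any temperature \cite{one}, and it has been completed to an action invariant under large gauge transformations \cite{large}. Higher loops do not change it in the vacuum \cite{ch}, nor when Landau levels are completely filled \cite{lsw}. Those states have a gap, whereas for $\mu^2>m^2$ in a weak field there is a Fermi surface.

The closest earlier work is \cite{bdfr}, which found the leading high-temperature logarithm of the two-loop term for $d=3$ and $\mu=0$. Dense CS matter has been studied at large $N$ \cite{largeN}. Interaction effects on the magnetic response of metals, including planar Dirac models, are treated in \cite{cm}. We know of no calculation of the two-loop coefficient of dense gauge theory in any odd dimension. Our starting point, a weak-field expansion of the two-loop graph, was used for the chiral separation effect in \cite{gmsw}.

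Let us first fix the object to be calculated. The Euclidean Lagrangian is
\[
\bar\psi\,[\gamma_\alpha(\partial_\alpha-iA_\alpha-iea_\alpha)+m-\mu\gamma_0]\,\psi .
\]
The field $A$ is external. The field $a$ fluctuates, with propagator
\[
D_{\alpha\beta}(q)=D(Q)\,\delta_{\alpha\beta}+\tilde D(Q)\,\epsilon_{\alpha\beta\lambda}q_\lambda ,\qquad Q=|q|,
\]
where $\tilde D$ is present only for $d=3$. Terms proportional to $q_\alpha q_\beta$ drop out by current conservation, so the result is gauge independent.

We take $\kappa$ from the static limit of the one-particle-irreducible action, which is the limit in which (\ref{old}) holds. At temperature $T>0$ the static vertices are analytic in the spatial momenta, and $iA_0$ acts as a shift of $\mu$. Hence $\kappa$ can be read off the pressure $P$ in a constant field $F_{2j-1,2j}=B_j$:
\begin{equation}
\frac{\partial P}{\partial\mu}=-\frac{\kappa}{2}\,\B+\dots,\qquad \B=\prod_{j=1}^n\frac{B_j}{2\pi}.
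\label{def}
\end{equation}
The dots stand for other monomials in the $B_j$. We expand in the field first and let $T\to0$ afterwards. This selects the parity-odd term of \cite{sss} and leaves out the Landau-level steps discussed in \cite{ze}. A regulator may add a $\mu$-independent constant to $\kappa$, which we omit.

Write $\kappa=\kappa_1+\kappa_2+\dots$ for the loop expansion, and let $\int_q$ denote $T\sum_{q_0}\int d^{2n}q/(2\pi)^{2n}$. With $c=q_0/Q$ and $f(E)=1/(e^{E/T}+1)$, define
\begin{align*}
R(E)&=\left[(Q^2+2iEq_0)^2-4(E^2-m^2)\,\vec q^{\;2}\right]^{1/2},\qquad \Re R\ge0,\\
\langle X\rangle&=\int_{|m|}^\infty dE\;X(E)\,\frac{\partial}{\partial\mu}\left[f(E-\mu)+f(E+\mu)\right].
\end{align*}
Our main result, valid for any $n$, $T$, $\mu$ and $m$, is
\begin{equation}
\kappa_2=e^2\frac{\partial}{\partial\mu}\int_q\Re\left\langle 2mD\,\frac{1+(2n-1)c^2}{R}
+\tilde D\left(\frac{Q^2-4m^2c^2}{R}+\frac{R}{Q^2}\right)\right\rangle .
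\label{main}
\end{equation}
It is even in $\mu$, so we take $\mu\ge0$. For a massless photon at $T=0$ and $\mu>|m|$ it gives
\begin{align}
d=3:\quad&\kappa_2=-\frac{e^2}{4\pi m}\left[\frac{m^2}{\mu^2-m^2}+\frac{\mu}{m}\,{\rm artanh}\frac{m}{\mu}-1\right],\label{d3}\\
d=5:\quad&\kappa_2=-\frac{e^2m}{8\pi^2},\label{d5}\\
d=7:\quad&\kappa_2=-\frac{3e^2m}{64\pi^3}\,(2\mu^2-m^2).\label{d7}
\end{align}
Equation (\ref{alln}) below gives the closed form for every $d\ge5$.

To derive (\ref{main}), put $\sigma_j=-i\gamma_{2j-1}\gamma_{2j}$ and choose $\gamma_0=\sigma_1\cdots\sigma_n$, $\epsilon_{012}=1$. Fermion frequencies are $p_0=(2l+1)\pi T+i\mu$. Up to a phase factor, the propagator in the constant field is \cite{sch}
\begin{multline*}
S(p)=\int_0^\infty ds\;e^{-s(m^2+p_0^2)-\sum_j p_{(j)}^2\tau_j/B_j}\\
\times\Big[m-i\gamma_0p_0-i\sum_j\gamma\cdot p_{(j)}(1-\sigma_j\tau_j)\Big]\prod_j(1+\sigma_j\tau_j),
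\end{multline*}
where $\tau_j=\tanh sB_j$ and $p_{(j)}$ is the projection of $p$ on the $j$-th plane. For (\ref{def}) we may drop every $B_j^2$, which leaves
\begin{equation}
S(p)=\int_0^\infty ds\;e^{-s(p^2+m^2)}\sum_{J}s^{|J|}B_J\Big[m-i\gamma_0p_0-i\sum_{j\notin J}\gamma\cdot p_{(j)}\Big]\sigma_J .
\label{prop}
\end{equation}
Here $J$ runs over subsets of $\{1,\dots,n\}$, and $B_J$, $\sigma_J$ are products over $J$.

From now on we suppress the proper-time integrals. With $s$ belonging to $S(p)$ and $t$ to $S(k)$, the monomial $s^at^b$ stands for $a!\,b!\,\Delta_p^{a+1}\Delta_k^{b+1}$, where $\Delta_p=1/(p^2+m^2)$. These are rational functions of the frequencies, so no restriction on $\mu$ arises.

At one loop $\partial P/\partial\mu=-\int_p\tr\gamma_0S$. Then (\ref{prop}) gives the known result
\begin{equation}
\kappa_1=2mT\sum_{p_0}\frac1{p_0^2+m^2}=\frac{m}{|m|}\left[1-f(|m|-\mu)-f(|m|+\mu)\right],
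\label{k1}
\end{equation}
which becomes (\ref{old}) at $T=0$. At two loops
\begin{equation}
P_2=\frac{e^2}{2}\int_q D_{\alpha\beta}(q)\int_p\tr\left[\gamma_\alpha S(p)\gamma_\beta S(k)\right],\qquad k=p+q,
\label{P2}
\end{equation}
because the phase factors of the two propagators cancel.

Consider first the part of (\ref{P2}) containing $D$. The term proportional to $\B$ pairs a set $J$ in $S(p)$ with its complement in $S(k)$. Spatial $\gamma$-matrices from the two propagators then lie in different planes, so they do not contribute to the trace. For the remaining terms we use
\[
\gamma_\alpha\sigma_J\gamma_\alpha=(d-4|J|)\,\sigma_J,\qquad
\gamma_\alpha\gamma_0\sigma_J\gamma_\alpha=-(d-2-4|J|)\,\gamma_0\sigma_J ,
\]
together with $\tr\sigma_1\cdots\sigma_n=0$ and $\tr\gamma_0\sigma_1\cdots\sigma_n=2^n$. The trace becomes $-im\,2^nB_1\cdots B_n$ times
\begin{multline}
\sum_{j=0}^n\binom nj s^jt^{n-j}\left[(d-4j)k_0-(d-2-4j)p_0\right]\\
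=(s+t)^{n-1}\left[(s+t)(p_0+k_0)+2n(s-t)(p_0-k_0)\right].
\label{trace}
\end{multline}
The $p$-integral of this expression converges absolutely.

Now integrate over $2n-2$ components of $\vec p$ orthogonal to $\vec q$. This produces $[4\pi(s+t)]^{1-n}$ and cancels the prefactor in (\ref{trace}). Thus in every dimension the fermion loop reduces to planar integrals. Denoting the sum-integral with two spatial momenta by $\int'_p$, we define
\[
\pi_0=\int'_p\Delta_p\Delta_k,\qquad \pi_1=-i\int'_p(p_0+k_0)\Delta_p\Delta_k,\qquad \pi_2=\int'_p\Delta_p .
\]
Under $\int'_p$ one has
\begin{equation}
\begin{gathered}
-i(s+t)(p_0+k_0)\to-\partial_{m^2}\pi_1,\qquad -2i(sp_0+tk_0)\to\partial_\mu\pi_0,\\
-i(s-t)(p_0-k_0)\to\partial_\mu\pi_0+\partial_{m^2}\pi_1,
\end{gathered}
\label{rules}
\end{equation}
where the third rule is the difference of the first two. Therefore
\begin{equation}
\int_p\tr[\gamma_\alpha S(p)\gamma_\alpha S(k)]=4\pi m\,\B\left[(2n-1)\,\partial_{m^2}\pi_1+2n\,\partial_\mu\pi_0\right].
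\label{red}
\end{equation}

The frequency sums are done by residues. Each equals its vacuum value plus contributions of the poles $p_0=\pm iE$ and $k_0=\pm iE$, weighted by $-f(E\mp\mu)/2E$. The vacuum values do not depend on $\mu$, and that of $\pi_1$ is zero by the substitution $p\to-k$. At $p_0=iE$ the other propagator is $1/(Q^2+2iEq_0+2\vec p\cdot\vec q)$, and its average over the direction of $\vec p$ in the plane is $1/R(E)$. The pole $k_0=iE$ gives the complex conjugate.\footnote{For $q_0=0$ the two poles together are regular, and the result is the limit $q_0\to0$ at fixed $\vec q\ne0$.} Since $d^2p/[(2\pi)^22E]\to dE/4\pi$,
\begin{align*}
\pi_0&=\pi_0^{\rm vac}-\frac1{2\pi}\int_{|m|}^\infty dE\,[f(E-\mu)+f(E+\mu)]\,\Re\frac1R,\\
\pi_1&=-\frac1{2\pi}\int_{|m|}^\infty dE\,[f(E-\mu)-f(E+\mu)]\,\Re\frac{2E-iq_0}{R}.
\end{align*}
We integrate the second line by parts, using $(2E-iq_0)/R=-\partial_ER/2Q^2$ and $\Re R(|m|)=Q^2$. Since also $\partial_{m^2}R=2\vec q^{\;2}/R$, we obtain
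\begin{equation}
\begin{aligned}
\pi_1&=\frac1{4\pi}\Re\Big\langle\frac R{Q^2}-1\Big\rangle, &\qquad
\partial_{m^2}\pi_1&=\frac{1-c^2}{2\pi}\Re\Big\langle\frac1R\Big\rangle,\\
\partial_\mu\pi_0&=-\frac1{2\pi}\Re\Big\langle\frac1R\Big\rangle, &
\partial_\mu\pi_2&=-\frac{\langle1\rangle}{4\pi}.
\end{aligned}
\label{pis}
\end{equation}
There is no boundary term in $\partial_{m^2}\pi_1$, because the integrand of $\pi_1$ in (\ref{pis}) vanishes at $E=|m|$. So (\ref{red}) equals $-2m\B\,[1+(2n-1)c^2]\Re\langle1/R\rangle$. With (\ref{P2}) and (\ref{def}) this is the first term of (\ref{main}).

For the second term set $d=3$ and write $S(p)=u+v_\alpha\gamma_\alpha$. By (\ref{prop}), $u=m-isBp_0$ and $v_\alpha=-ip_\alpha+smB\delta_{\alpha0}$. With primes referring to $S(k)$,
\[
\epsilon_{\alpha\beta\lambda}q_\lambda\tr[\gamma_\alpha S(p)\gamma_\beta S(k)]=4i\,(u\,q\cdot v'-u'\,q\cdot v).
\]
The part linear in $B$ is
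\[
2iB\left[-Q^2(sp_0+tk_0)+2m^2(s-t)(p_0-k_0)+(k^2-p^2)(tk_0-sp_0)\right],
\]
and its last product stands for $(p_0+k_0)\Delta_p\Delta_k-p_0\Delta_p^2-k_0\Delta_k^2$. By (\ref{rules}) and (\ref{pis}) the $p$-integral is
\begin{multline*}
B\left[Q^2\partial_\mu\pi_0-4m^2(\partial_\mu\pi_0+\partial_{m^2}\pi_1)-2(\pi_1-\partial_\mu\pi_2)\right]\\
=-\B\,\Re\Big\langle\frac{Q^2-4m^2c^2}{R}+\frac R{Q^2}\Big\rangle .
\end{multline*}
This completes the derivation of (\ref{main}).

The formula also covers a nonabelian external field acting on flavor. The graph (\ref{P2}) contains one flavor trace, so the static CS structure $\tr(A_0F^n)$ is fixed by diagonal backgrounds, which we have just treated. If $a$ is a nonabelian color field and $A$ is color neutral, one replaces $e^2$ by $e^2C_F$ and multiplies $\kappa$ by the number of colors.

Let us now go to $T=0$, where $\langle X\rangle=\theta(\mu-|m|)\,X(\mu)$. For $\mu<|m|$ the correction vanishes, in agreement with \cite{ch}. At $\mu=|m|$ the derivative in (\ref{main}) produces a $\delta$-function. Since $R(|m|)=Q^2+2i|m|q_0$, its coefficient is
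\[
\delta m=e^2\int_q\frac{2mD\,[1+(2n-1)c^2]+2Q^2\tilde D}{Q^2+4m^2c^2}.
\]
This is exactly the on-shell value of the self-energy $e^2\int_qD_{\alpha\beta}(-q)\gamma_\alpha S(p+q)\gamma_\beta$. So the $\delta$-function only moves the step in (\ref{old}) to the physical mass, as it must.

For $\mu>|m|$ take a massless photon, $D=1/Q^2$ and $\tilde D=0$.\footnote{For $d=3$ an infrared regulator is removed after the limit $T\to0$.} The measure is
\[
\int_q=\frac1{\pi(4\pi)^n(n-1)!}\int_0^\infty Q^{2n}dQ\int_{-1}^1dc\,(1-c^2)^{n-1}.
\]
The integrand is even in $c$. For $c>0$, put $k_F^2=\mu^2-m^2$ and restore the angular average, denoted by a bar:
\[
\frac QR=\overline{\left(\frac1{Q+2i\xi}\right)},\qquad \xi=\mu c-ik_F\sqrt{1-c^2}\,\cos\phi .
\]
All averages $\overline{\xi^{\,\nu}}$ are real. For $0<\nu<1$, Euler's integral therefore gives
\begin{equation}
\int_0^\infty dQ\,Q^{\nu-1}\Re\frac QR=\Re\frac{\pi\,\overline{(2i\xi)^{\nu-1}}}{\sin\pi\nu}
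=\frac{2^{\nu-2}\pi}{\cos(\pi\nu/2)}\;\overline{\xi^{\,\nu-1}} .
\label{mellin}
\end{equation}
We need this at $\nu=2n-2$, which yields
\begin{equation}
\kappa_2=\frac{(-1)^{n-1}e^2m}{4\pi^n(n-1)!}\,\frac{\partial}{\partial\mu}\int_0^1dc\,(1-c^2)^{n-1}\left[1+(2n-1)c^2\right]\overline{\xi^{\,2n-3}} .
\label{cint}
\end{equation}

For $n=1$ the integrand in (\ref{mellin}) is nonnegative and the integral converges at $\nu=0$. Using $\overline{\xi^{-1}}=(k_F^2+m^2c^2)^{-1/2}$ we get
\[
\kappa_2=-\frac{e^2m\mu}{4\pi}\int_0^1\frac{(1+c^2)\,dc}{(k_F^2+m^2c^2)^{3/2}},
\]
which is (\ref{d3}). It is finite in both the infrared and the ultraviolet. Its sign is opposite to that of $m$ at every density, and for $\mu\gg|m|$ it tends to $-e^2m/3\pi\mu^2$. Near threshold the expansion requires $e^2|m|\ll k_F^2$.

For $n\ge2$ the continuation in $\nu$ must be explained. At $Q>2\mu$,
\[
\Re\frac QR=\sum_{j\ge0}(-4)^j\,\overline{\xi^{2j}}\;Q^{-2j-1}.
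\]
With a cutoff $\Lambda$, the $Q$-integral thus consists of powers $\Lambda^{2n-3-2j}$ multiplied by even polynomials in $\mu$, a finite part given by (\ref{mellin}), and terms that vanish as $\Lambda\to\infty$. No logarithm occurs. For $d=5$ the only divergent term is independent of $\mu$, so $\kappa_2$ is finite. For $d\ge7$ we discard the power divergences, as in dimensional regularization. They are odd in $\mu$ in $\kappa_2$ while the finite part is even, so the two cannot cancel.

To evaluate (\ref{cint}), expand $\xi^{2n-3}$ and use $\overline{\cos^{2r}\phi}=(2r)!/(4^rr!^2)$ and
\[
\int_0^1dc\;c^{2n-3-2r}(1-c^2)^{n-1+r}[1+(2n-1)c^2]=\frac{(n-r)\,(n-2-r)!\,(n-1+r)!}{2\,(2n-2)!}.
\]
For every $n\ge2$ the result is
\begin{equation}
\kappa_2=\frac{(-1)^{n-1}e^2m}{16\pi^n(n-1)(n-1)!}\frac{\partial}{\partial\mu}\sum_{r=0}^{n-2}
\frac{(n-r)(n-2-r)!\,(n-1+r)!}{(-4)^r\,r!^2\,(2n-3-2r)!}\,\mu^{2n-3-2r}k_F^{2r}.
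\label{alln}
\end{equation}
Its first two cases are (\ref{d5}) and (\ref{d7}). For $n\ge3$ only $r=0,1$ contribute at threshold, where
\begin{equation}
\kappa_2\big|_{\mu\to|m|^+}=\frac{(-1)^ne^2m^{2n-3}}{16\pi^n}\,\frac{n(n-2)\,(n-2)!}{(n-1)\,(2n-4)!}\ne0 .
\label{thr}
\end{equation}
So there is no odd dimension $d\ge3$ in which the CS term stays absent above threshold.

Near $\mu=|m|$ one can go beyond two loops. Suppose the exchanged field is massive and the theory is regularized in the ultraviolet. Let $m$ now be the pole mass and $g$ the exact gyromagnetic ratio, and include reducible graphs in both $g$ and $P$. Send $T\to0$ with $y=(\mu-|m|)/T$ fixed. Then, order by order in the coupling,
\begin{equation}
\kappa\;\to\;\kappa_{\rm vac}-\frac m{|m|}\left(\frac g2\right)^{n}\frac1{1+e^{-y}} ,
\label{step}
\end{equation}
where $\kappa_{\rm vac}$ is the vacuum coefficient. The unit step of (\ref{old}) is replaced by a step of height $(g/2)^n$.

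The derivation uses the standard matching to a nonrelativistic effective theory \cite{eft}. Antiparticles and exchanged quanta are gapped. Integrating them out leaves the vacuum action and a local Lagrangian for a spinor $\chi$ with $2^{n-1}$ components, on which $\sigma_1\cdots\sigma_n=m/|m|$. At $T>0$ its graphs are infrared finite. They scale with $\vec p^{\;2}\sim B\sim|m|T$, so an operator with $2r$ fermion fields and $\ell$ spatial derivatives has relative order $T^{\,n(r-1)+\ell/2-1}$, up to logarithms. A time derivative or a factor $B$ counts as $\ell=2$.

For $r\ge2$ the exponent is positive except when $n=1$, $r=2$, $\ell=0$. That operator is $(\chi^\dagger\chi)^2$, which vanishes for a one-component fermion. For $r=1$ the operator with $\ell=0$ is fixed by the pole mass, and rotational invariance forbids $\ell=1$. What survives is a free gas with Hamiltonian
\[
H=|m|+\frac{(\vec p-\vec A)^2}{2|m|}-\frac{g}{4|m|}\sum_j\sigma_jB_j .
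\]
Its orbital motion is even in each $B_j$. Hence the term of its density proportional to $\B$ is
\[
2^{n-1}\frac m{|m|}\Big(\frac g{4|m|}\Big)^nB_1\cdots B_n\,\frac{\partial^n}{\partial\mu^n}\int\frac{d^{2n}p}{(2\pi)^{2n}}\,f\Big(|m|+\frac{\vec p^{\;2}}{2|m|}-\mu\Big)
=\frac m{|m|}\Big(\frac g2\Big)^n\frac{\B/2}{1+e^{-y}},
\]
and (\ref{def}) turns this into (\ref{step}).

This gives an independent check of the two-loop calculation; take $m>0$. The Coulomb force has $r=2$, $\ell=-2$ and is irrelevant for $n\ge3$, so (\ref{step}) predicts $\kappa_2=-n(g-2)/2$ just above threshold. The one-loop anomalous magnetic moment in $d$ dimensions is \cite{gr}
\[
\frac{g-2}2=\frac{2e^2m^{d-4}}{(4\pi)^{d/2}}\;\Gamma\Big(3-\frac d2\Big)\,\frac{5-d}{d-3},
\]
and the prediction coincides with (\ref{thr}) for all $n\ge3$. For $d=5$ this moment vanishes, but the Coulomb force is marginal. Its exchange pressure is $e^2(k_+^6+k_-^6)/1536\pi^4$ with $k_\pm^2=k_F^2\pm(B_1+B_2)$. Inserted in (\ref{def}), this reproduces (\ref{d5}).

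The massless case, in which (\ref{old}) gives no CS term at any nonzero density, deserves separate attention. Let $d=3$, and add to the Maxwell action of $a$ the term $(iNe^2/4\pi)\,\epsilon_{\alpha\beta\lambda}a_\alpha\partial_\beta a_\lambda$ with level $N$. Then
\[
D=\frac1{Q^2+\vartheta^2},\qquad \tilde D=-\frac{\vartheta}{Q^2(Q^2+\vartheta^2)},\qquad \vartheta=\frac{Ne^2}{2\pi}.
\]
At $m=T=0$ only the second term of (\ref{main}) remains, and $R^2=Q^2(Q^2-4\mu^2+4i\mu Qc)$ is linear in $c$. With $h=\theta(2\mu-Q)\sqrt{4\mu^2-Q^2}$, the integration over $c$ gives
\[
\kappa_2=-\frac{e^2\vartheta}{4\pi^2}\,\frac{\partial}{\partial\mu}\int_0^\infty\frac{dQ}{Q^2+\vartheta^2}\left[4-\frac h\mu+\frac{h^3-8\mu^3}{3\mu Q^2}\right].
\]
Put $z=2\mu/|\vartheta|$ and $\omega=\sqrt{1+z^2}$. The remaining integral follows by partial fractions from $\int h\,dQ=\pi\mu^2$ and $\int h\,dQ/(Q^2+\vartheta^2)=\pi(\omega-1)/2$. It equals $2\pi/|\vartheta|-\pi(\omega^3+3\omega-4-z^3)/(3z|\vartheta|)$, so
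\begin{equation}
\kappa_2=\frac{2\omega^3-2z^3-3\omega-3/\omega+4}{3Nz^2}.
\label{massless}
\end{equation}
The numerator vanishes at $z=0$ and has derivative $3z[2/(\omega+z)-z^2/\omega^3]>0$. Thus (\ref{massless}) is nonzero at every density, and it tends to $1/N$ at small density.

The same propagator allows a comparison with \cite{bdfr}. For $\mu=0$ and $T\gg|m|,|\vartheta|$, the logarithm comes from $q_0=0$, $|\vartheta|\ll Q\ll T$. There $\partial_\mu\langle X\rangle\simeq\int E\,X\,dE/4T^3$, so that $\partial_\mu\Re\langle1/R\rangle=1/16T^3$ and $\partial_\mu\Re\langle R\rangle=Q^4/48T^3$. Then (\ref{main}) gives
\[
\kappa_2\simeq\frac{e^2(3m-2\vartheta)}{48\pi T^2}\,\ln\frac T{|\vartheta|}.
\]
Both coefficients agree with \cite{bdfr} in magnitude and relative sign, but the overall sign is opposite to the one printed there. Ours is confirmed by setting $\mu=iea_0$ in (\ref{k1}) and averaging over static fluctuations of $a_0$, whose variance is $(T/2\pi)\ln(T/|\vartheta|)$. This gives the same term $+(e^2m/16\pi T^2)\ln(T/|\vartheta|)$.

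In conclusion, the vanishing of the CS term for $\mu^2>m^2$ and its independence of the dimension are properties of the one-loop approximation. Equation (\ref{main}) gives the next term at any density and temperature in any odd dimension, and (\ref{step}) gives the height of the step to all orders for a massive exchanged field. We have not treated the nonstatic limit, the higher orders for a massless photon (which require screening to be resummed), or backgrounds under which the exchanged gauge bosons are charged.

\begin{thebibliography}{99}
\bibitem{sss} A.N. Sissakian, O.Yu. Shevchenko and S.B. Solganik, hep-th/9608159; hep-th/9612140; {\it Discussion on ``Dynamical Chern-Simons term generation at finite density'' and ``Chern-Simons term at finite density''}, arXiv preprint (February 1997).
\bibitem{one} A.J. Niemi, Nucl. Phys. B251 (1985) 155; K.S. Babu, A. Das and P. Panigrahi, Phys. Rev. D36 (1987) 3725; A.N. Sissakian, O.Yu. Shevchenko and S.B. Solganik, hep-th/9710022.
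\bibitem{large} S. Deser, L. Griguolo and D. Seminara, Phys. Rev. Lett. 79 (1997) 1976; C.D. Fosco, G.L. Rossini and F.A. Schaposnik, Phys. Rev. Lett. 79 (1997) 1980 and hep-th/9810199; L.L. Salcedo, hep-th/9802071.
\bibitem{ch} S. Coleman and B. Hill, Phys. Lett. B159 (1985) 184; R. Delbourgo and A.B. Waites, hep-th/9404164.
\bibitem{lsw} J.D. Lykken, J. Sonnenschein and N. Weiss, Phys. Rev. D42 (1990) 2161.
\bibitem{bdfr} F.T. Brandt, A. Das, J. Frenkel and K. Rao, hep-th/0009031.
\bibitem{largeN} M. Geracie, M. Goykhman and D.T. Son, arXiv:1511.04772; I. Halder and S. Minwalla, arXiv:1904.07885.
\bibitem{cm} J.-Y. Chen, arXiv:1704.04241; X. Chen and Z.-D. Song, arXiv:2602.02478; A.D. Dumitriu-I., F. Liu, A.E. Kazantsev and A. Principi, arXiv:2603.25705.
\bibitem{gmsw} E.V. Gorbar, V.A. Miransky, I.A. Shovkovy and X. Wang, Phys. Rev. D88 (2013) 025025.
\bibitem{ze} V. Zeitlin, hep-th/9612225; hep-th/9701100.
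\bibitem{sch} J. Schwinger, Phys. Rev. 82 (1951) 664; A. Chodos, K. Everding and D.A. Owen, Phys. Rev. D42 (1990) 2881.
\bibitem{eft} W.E. Caswell and G.P. Lepage, Phys. Lett. B167 (1986) 437; H.-W. Hammer and R.J. Furnstahl, Nucl. Phys. A678 (2000) 277.
\bibitem{gr} A. Grozin, {\it Lectures on QED and QCD}, hep-ph/0508242.
\end{thebibliography}
\end{document}
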